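\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\Newt}{Newt}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Reciprocity by a change of coordinates]{Reciprocity for Laurent
Phenomenon Algebras by a Formal Change of Coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 13F60, 14J33; Secondary 14M25}
\keywords{Laurent phenomenon algebra, theta function, Newton polytope,
reciprocity, valuative independence}

\begin{abstract}
Fei proved that a smooth upper Laurent phenomenon algebra with a
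polynomial corner satisfies reciprocity: the valuations of the theta
functions of its intrinsic mirror are the support functions of its
smallest Newton polytopes. We give a short proof. A formal change of
coordinates and one recursion produce a rational curve that is counted,
by definition, in a structure constant of Keel and Yu. The argument
applies in every chart given by a Newton vertex negative in the mutable
coordinates, where one inequality was known. It also gives valuative
independence of the theta functions. We include a proof that the
smallest Newton polytopes exist and give a basis over any field.
\end{abstract}
\maketitle

\section*{Introduction}

Lam and Pylyavskyy~\cite{LP} extended the cluster algebras of Fomin and
Zelevinsky~\cite{FZ} to \emph{Laurent phenomenon algebras} (LP algebras),
in which an exchange polynomial may have any number of terms. The
functions that are Laurent in all seeds form the \emph{upper LP algebra}
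$A$. If the frozen variables are invertible and $U=\Spec A$ is smooth in
characteristic zero, then $U$ is log Calabi--Yau and contains the torus
of a seed. Keel and Yu~\cite{KY} attach to such a variety a mirror
algebra. It has a basis of \emph{theta functions}, and its structure
constants count rational curves.

\subsection*{Smallest Newton polytopes and reciprocity}
Let $M$ and $L$ be the character and cocharacter lattices of the seed
torus, and order $M$. Fei showed that among the elements of $A$ with a
given least exponent $a$ there is one, $f_a$, whose Newton polytope $Q_a$
lies in all the others, and that the $f_a$ form a basis
\cite[Theorem~2.1]{Fei}. Suppose the seed has a \emph{polynomial corner},
so that up to coefficient units the exchanges are polynomials with
constant term one. The theta function of label $p\in L$ then has a
Laurent expansion $\Theta_p\in\mathbb Z[L]$. For the order given by a
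generic positive weight, Fei's reciprocity theorem
\cite[Theorem~6.1]{Fei} states that
\[ \min_{v\in\Supp\Theta_p}\langle a,v\rangle
   =\min_{b\in Q_a}\langle b,p\rangle\qquad(a\in M,\ p\in L). \]

We prove both theorems (Theorems~\ref{thm:smallest}
and~\ref{thm:reciprocity}). In place of a polynomial corner we need only
a regular function with a Newton vertex that is negative in each mutable
coordinate. In that generality \cite[Theorem~5.4]{Fei} gives the
inequality $\ge$, and \cite[\S8.3 and Appendix~C.1]{Fei} give criteria
for equality. Theorem~\ref{thm:reciprocity} shows that equality always
holds.

\subsection*{A curve from a change of coordinates}
The inequality $\ge$ follows from the convexity theorem of Keel and Yu.
For the reverse one must exhibit a term $z^v$ of $\Theta_p$, hence a
curve. Given $a$ and $p$, we choose $v\in L$ and quotients
$s_1,\ldots,s_n$ of basis elements that serve as formal coordinates. When
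a regular function is expanded in the $s_j$, its least $v$-weight equals
its least $p$-weight in the seed coordinates
(Lemma~\ref{lem:coordinates}). So if we replace each $s_j$ by $w^{v_j}$
times a small power series in $w$, we obtain a punctured disk in $U$ with
contact order $p$ at its center. The power series are at our disposal.
We choose them term by term so that the seed coordinates become rational
functions of $w$. The resulting curve satisfies the definition of a
structure constant (Proposition~\ref{prop:curve}).

Consider the exchange $xx'=1+u_1+u_2$, the running example of~\cite{Fei},
with $a=(-1,0,0)$ and $p=(0,-1,1)$. Here $v=(1,-1,1)$ and
$s=(1/x',u_1,u_2)$. The three terms of $x=s_1(1+s_2+s_3)$ have
$v$-weights $1,0,2$, and the least of these is the $p$-weight of $x$. On
the curve, $x$ vanishes at the one zero of $1+u_1+u_2$ in the unit disk.
This curve accounts for the second term of $\Theta_p=z^p(1+z_1)$.

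\subsection*{Earlier work}
For cluster varieties, reciprocity was conjectured by Gross, Hacking,
Keel and Kontsevich \cite[Remark~9.11]{GHKK}. Cheung, Magee, Mandel and
Muller~\cite{CMMM} proved it for chiral dual pairs, together with
valuative independence, using broken lines. Keel, White and Yu~\cite{KWY}
formulate conjectures of both kinds for affine log Calabi--Yau varieties.
Blum and Liu~\cite{BL} construct valuatively independent bases on such
varieties and expect their tropicalizations to be those of theta
functions.

The closest work is \cite[\S6]{Fei}. We take from it the plan of
building a disk from functions on which the easy inequality is sharp and
whose least exponents generate $M$. There the disk is found on a curve
over a function field, by Riemann--Roch and the slope formula on a
Berkovich skeleton. That construction requires the least exponents to
form a basis at a second weight, which is arranged by perturbing $p$.
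The disk is then deformed in a finite flat family. Its contribution to
$\Theta_p$ is identified through incidence equations, gluing of spines,
and a comparison with local theta functions
\cite[\S3.2, Lemma~6.2 and Appendix~A]{Fei}. Lemma~\ref{lem:coordinates}
and Proposition~\ref{prop:curve} replace all of these steps.

The proof of Theorem~\ref{thm:smallest} is Fei's argument with the
Cartier operator, which appears for cluster algebras in~\cite{BMRS}. We
shorten it by proving minimality and homogeneity together, with one
reduction to a finite field. The localization in
Proposition~\ref{prop:chart} follows \cite[Proposition~4.6]{Fei}.
Lemma~\ref{lem:support} is a form of Thurston's theorem on integral
norms~\cite{Thurston}; compare~\cite{dlS}. The recursion in
Proposition~\ref{prop:curve} is modeled on Birkhoff factorization
\cite[Chapter~8]{PS}.

No result of~\cite{Fei} is used in the proofs. From~\cite{KY} we quote
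the construction of the mirror algebra and its convexity, as stated in
Section~\ref{subsec:KY}. We work with first-star algebras throughout,
and the starfish theorem \cite[Theorem~1.3]{Branching} serves only to
identify an upper LP algebra with one of these.

\section{Newton polytopes in a first-star algebra}

\subsection{The first star}
Let $k$ be a field, $M=\mathbb Z^n$ with standard basis $e_1,\ldots,e_n$,
and $L=M^*$. Write $k[M]=k[x_1^{\pm1},\ldots,x_n^{\pm1}]$. The variables
$x_1,\ldots,x_r$ are \emph{mutable}. Each of the others is \emph{frozen}
and is declared either invertible or polynomial. Let
$\mathcal L_0\subseteq k[M]$ be spanned by the monomials with nonnegative
exponents in the polynomial frozen variables. For $i\le r$ let
$C_i\subset\mathcal L_0$ consist of the elements not involving $x_i$, fix
$0\ne E_i\in C_i$, and set $\mathcal L_i=C_i[(E_i/x_i)^{\pm1}]$. The
\emph{first-star algebra} is
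$A=\mathcal L_0\cap\mathcal L_1\cap\cdots\cap\mathcal L_r$. Comparing
powers of $x_i$ shows that $f\in\mathcal L_0$ lies in $A$ exactly when
\begin{equation}\label{eq:star}
\text{the coefficient of $x_i^{-j}$ in $f$ lies in $E_i^jC_i$}
\qquad(i\le r,\ j>0).
\end{equation}
In particular $x_i$ and the invertible frozen monomials lie in $A$. If
the $E_i$ are the exchange polynomials of an LP seed, then $A$ is its
upper LP algebra \cite[Theorem~1.3]{Branching}.

For $p\in L_{\mathbb R}$ the \emph{Gauss valuation} is
$\nu_p(f)=\min_{m\in\Supp f}\langle m,p\rangle$. It extends to the
fraction field of $k[M]$.

\subsection{The smallest Newton polytope}
Fix a translation-invariant total order on $M$. Let $e(f)$ be the least
exponent of $f\ne0$, and let $\Gamma=e(A\setminus\{0\})$.

\begin{theorem}\label{thm:smallest}
For each $a\in\Gamma$ there is an element of $A$ with least exponent $a$
whose Newton polytope $Q_a$ satisfies
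\begin{equation}\label{eq:smallest}
NQ_a\subseteq\Newt(h)\qquad(N\ge1,\ 0\ne h\in A,\ e(h)=Na).
\end{equation}
Hence $Q_{Na}=NQ_a$ and $Q_{a+b}\subseteq Q_a+Q_b$. Any elements
$f_a\in A$ supported in $Q_a$ with coefficient one at $x^a$ form a basis
of $A$, and
\[ \nu\Bigl(\sum_ac_af_a\Bigr)=\min_{c_a\ne0}\nu(f_a) \]
for every Gauss valuation $\nu$. For an LP seed this includes the Gauss
valuations of every reachable seed.
\end{theorem}

\begin{proof}
Choose $f\in A$ with least term $x^a$ whose Newton polytope $Q$ has the
fewest lattice points. Suppose $h\in A$ has least term $x^{Na}$ and
$NQ\not\subseteq\Newt(h)$. Then $N\nu_p(f)<\nu_p(h)$ for some $p\in L$.
We shall find $g\in A$ with coefficient one at $x^a$ and support in
\[ Z=\{m\in Q\cap M:\ m\ge a,\ \langle m,p\rangle>\nu_p(f)\}. \]
Its Newton polytope lies in $Q$ and misses a vertex, contrary to the
choice of $f$.

Let $k$ be finite, and let $\ell>N$ be a power of $|k|$. The operator
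$\psi(\sum c_mx^m)=\sum c_{\ell m}x^m$ satisfies
$\psi(u^\ell u')=u\psi(u')$, so it preserves $A$ by~\eqref{eq:star}. The
element $g=\psi(f^{\ell-N}h)$ has least term $x^a$ and is supported in
\[ \frac{\ell-N}{\ell}\,Q+\frac1\ell\Newt(h). \]
On this polytope $p$ exceeds $\nu_p(f)$. As $\ell$ grows the polytope
tends to $Q$, so its lattice points eventually lie in $Q$. Then $g$ is
supported in $Z$. This paragraph did not use the minimality of $Q$.

For arbitrary $k$, take as unknowns the coefficients of $g$ and of its
quotients in~\eqref{eq:star}. Newton polytopes add under multiplication,
so the quotients are supported in finite sets determined by $Z$ and the
supports of the $E_i$. Thus we seek a solution of a finite linear system.
If there is none, a linear combination of the equations reads $0=1$. Take
a finitely generated subring of $k$ containing the multipliers in this
combination, the nonzero coefficients of $f,h,E_i$ and their inverses,
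and the coefficients of the quotients in~\eqref{eq:star} for $f$ and $h$.
Its quotient by a maximal ideal is a finite field. Reduction preserves
the supports of $f,h,E_i$ and the divisibilities, so the preceding
paragraph solves the reduced system. This contradicts $0=1$ and
proves~\eqref{eq:smallest}. Powers and products give the two relations
among the $Q_a$.

A lattice point of $Q_a$ is a rational convex combination of exponents
$\ge a$, so it is $\ge a$. Hence $e(f_a)=a$ and $\Newt(f_a)=Q_a$, and the
$f_a$ are independent. Given $0\ne h\in A$, cancel its least term by a
multiple of $f_{e(h)}$ and repeat. The support stays in $\Newt(h)$, so
the process ends, and each $f_a$ used has $Q_a\subseteq\Newt(h)$. This
proves spanning and the minimum formula. Finally, a Gauss valuation takes
$\sum_jb_jx_i^j$ to the least value of a summand, for any rational
functions $b_j$ of the other variables. A mutation at $i$ leaves this
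decomposition into summands unchanged. Adjacent seeds therefore have the
same Gauss valuations.
\end{proof}

\subsection{A negative Newton vertex}\label{subsec:vertex}
From now on all frozen variables are invertible. We assume that the
Newton polytope of some $g_0\in A$ has a vertex $b$ with $b_i<0$ for all
$i\le r$. Fix a full-dimensional rational polyhedral cone
$\sigma\subseteq L_{\mathbb R}$ of weights that attain their minimum on
$\Newt(g_0)$ at $b$. Order $M$ by a weight
$\omega\in\operatorname{int}\sigma$ that is injective on $M$, and fix a
basis $(f_a)$ as in Theorem~\ref{thm:smallest}.

A polynomial corner is a special case. There we may take the $E_i$ to be
polynomials with constant term one, $g_0=\prod_{i\le r}E_i/x_i$, and
$\sigma$ the nonnegative orthant. Then $\omega$ is any weight with
positive, rationally independent coordinates.

Let $M_+=\sigma^\vee\cap M$. For $a\in M$ and large $N$, the function
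$x^{a-Nb}g_0^N$ lies in $A$, has least exponent $a$, and is supported in
$a+M_+$. Therefore $\Gamma=M$ and
\begin{equation}\label{eq:pointed}
\Supp(f_a)\subseteq a+M_+,\qquad
\nu_q(f_a)=\langle a,q\rangle\quad(q\in\sigma).
\end{equation}
For $p\in L$ define
\[ T_p=\{v\in L_{\mathbb R}:\ \langle a,v\rangle\ge\nu_p(f_a)
   \text{ for all }a\in M\}. \]
The conditions for $a=\pm e_j$ show that $T_p$ is bounded.
By~\eqref{eq:pointed}, $T_p=\{p\}$ for $p\in\sigma$.

\section{The Laurent chart of the mirror}

\subsection{The curves counted by a structure constant}\label{subsec:KY}
Assume in addition that $k$ is algebraically closed of characteristic
zero and that $U=\Spec A$ is a smooth variety. Inverting
$x_1\cdots x_r$ gives the open torus $T=\Spec k[M]$.

We check that $U$ is log Calabi--Yau. For a height-one prime
$\mathfrak p$, the discrete valuation ring $A_{\mathfrak p}$ is the
intersection of the rings $(A\setminus\mathfrak p)^{-1}\mathcal L_i$. It
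is a maximal proper subring of its fraction field, so it equals one of
them. The form $\Omega=\bigwedge_jd\log x_j$ only changes sign when $x_i$
is replaced by $E_i/x_i$. It thus generates the top forms over each
$\mathcal L_i$, and has no zero or pole on $U$. It has at most simple
poles on every smooth model. A logarithmic pluricanonical form on $U$
restricts to one on $T$, so it is a scalar times a power of $\Omega$.

Let $B=\bigoplus_{p\in L}\mathbb Z\theta_p$ be the algebra of Keel and Yu
for $U$, with all curve parameters set to one. It is commutative and
associative with unit $\theta_0$ \cite[Theorems~1.2 and~1.6]{KY}. Write
\[ \theta_p\theta_q=\sum_{t\in L}\chi(p,q;t)\,\theta_t . \]
We spell out \cite[Definitions~1.1 and~1.5]{KY} in a coordinate $w$ on
$\mathbb P^1$. The two input marks are $0$ and $\tau$, the output mark is
$\infty$, and the evaluation mark is $1$. Let $K$ be the completion of
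$k(\tau,x_1,\ldots,x_n)$ for the monomial valuation
$\tau^jx^m\mapsto j+\langle m,t\rangle$, with its absolute value
$|\cdot|$. Fix a projective simple normal crossings compactification $Y$
of $U$. Take a blowup $\widetilde Y$ along the boundary on which each
nontrivial valuation among $\nu_p,\nu_q,\nu_{-t}$ is a multiple of the
order along a boundary divisor. Give the points $0,\tau,\infty$ the
labels $p,q,-t$. Then $\chi(p,q;t)$ is the number of maps
$\phi\colon\mathbb P^1\to\widetilde Y$ over an algebraic closure of $K$
with the following properties.
\begin{enumerate}
\item[(a)] $\phi(1)$ is the point $(x_1,\ldots,x_n)$ of $T$.
\item[(b)] At a point whose label has valuation $l\ord_D$ with $l>0$,
  the map meets the open stratum of $D$ with multiplicity $l$. All other
  points map to $U$.
\item[(c)] $\phi(w)\in T$ for $1\le|w|<\infty$. This is the toric tail
  condition.
\item[(d)] The class of $\phi$ in $Y$ is an effective class plus the
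  class of the closure of a general translate of the one-parameter
  subgroup $t$.
\end{enumerate}
The convexity theorem \cite[Theorem~15.7(2)]{KY}, applied to a principal
divisor, states that
\begin{equation}\label{eq:convexity}
\chi(p,q;t)\ne0\quad\Longrightarrow\quad
\nu_t(h)\ge\nu_p(h)+\nu_q(h)\qquad(0\ne h\in A).
\end{equation}

The four properties can be checked on regular functions.

\begin{lemma}\label{lem:counted}
Let $X_j=x_jw^{t_j}(1+\epsilon_j)$ for $1\le j\le n$, where
$\epsilon_j\in K(w)$ vanishes at $1$ and has absolute value less than one
for $|w|\ge1$. Suppose that for every $0\ne h\in A$ the rational function
$h(X)$ has orders exactly $\nu_p(h),\nu_q(h),\nu_{-t}(h)$ at
$0,\tau,\infty$, and no other pole. Then the map with torus coordinates
$X_j$ is counted by $\chi(p,q;t)$.
\end{lemma}

\begin{proof}
Properties (a) and (c) are clear, and the complement of
$\{0,\tau,\infty\}$ maps to $U$. At each of these three points, the order
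of vanishing restricts on $k(U)$ to the valuation of the label. If the
label is zero, the point maps to $U$. If its valuation is $l\ord_D$, the
local ring of the point dominates $\mathcal O_{\widetilde Y,D}$. The
point then lies over the generic point of $D$, and a local equation of
$D$ vanishes there to order $l$. This is (b).

For (d) put $w=u/\tau$. The elements $x_j\tau^{-t_j}$ have absolute value
one, and their residues $\xi_j$ are algebraically independent over $k$.
As a function of $u$, $X_j$ reduces to $\xi_ju^{t_j}$. Take the closure
of the graph of $\phi$ in $\mathbb P^1_u\times Y$ over the valuation ring
of $K$. Its special fiber is an effective cycle whose image in $Y$ has
the class of $\phi$. One component is the graph of
$u\mapsto(\xi_ju^{t_j})_j$, the generic translate of the one-parameter
subgroup.
\end{proof}

\subsection{The chart and the bound on supports}

\begin{proposition}\label{prop:chart}
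There is a unique ring homomorphism $B\to\mathbb Z[L]$ sending $\theta_q$
to $z^q$ for all $q\in\sigma\cap L$. The image $\Theta_p$ of $\theta_p$
is supported in $T_p$. For any $q\in\sigma\cap L$ with
$q+T_p\subseteq\sigma$,
\begin{equation}\label{eq:theta}
\Theta_p=\sum_{v\in L}\chi(p,q;q+v)\,z^v .
\end{equation}
\end{proposition}

\begin{proof}
Let $q\in\sigma\cap L$ and $\chi(p,q;t)\ne0$. By~\eqref{eq:convexity}
and~\eqref{eq:pointed},
\[ \langle a,t\rangle\ge\nu_t(f_a)\ge\nu_p(f_a)+\langle a,q\rangle
   \qquad(a\in M). \]
Hence $t\in q+T_p$. If also $p\in\sigma$, this forces $t=p+q$.

We show that $\chi(p,q;p+q)=1$. Write
\[ \kappa=\frac{w-\tau}{1-\tau}, \]
and let $X_j=x_jw^{p_j}\kappa^{q_j}$. At each of $0,\tau,\infty$ the
leading coefficient of $X^m$ lies in $k(\tau)^\times x^m$. These
coefficients are linearly independent over $k$, so no leading terms
cancel in $h(X)$, and Lemma~\ref{lem:counted} applies. Conversely, by (b)
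the $j$-th coordinate of a counted map has orders at least
$p_j,q_j,-p_j-q_j$ at the three points and no other pole. Its quotient by
$X_j$ is therefore constant, and equals one by (a).

Thus the $\theta_q$ with $q\in\sigma\cap L$ span a copy of
$\mathbb Z[\sigma\cap L]$. This subring contains $\theta_p\theta_q$
whenever $q+T_p\subseteq\sigma$, which holds for $q$ deep inside
$\sigma$. After inverting these $\theta_q$, both the subring and $B$
become $\mathbb Z[L]$. This gives existence, uniqueness
and~\eqref{eq:theta}.
\end{proof}

By uniqueness, $\Theta_p$ is the Laurent polynomial so denoted in
\cite[Theorem~4.1 and Proposition~4.6]{Fei}. For $a\in M_{\mathbb R}$ we
write $\nu^z_a$ for the Gauss valuation of weight $a$ in the
coordinates~$z$.

\section{Reciprocity at a negative Newton vertex}

We keep the hypotheses of Sections~\ref{subsec:vertex}
and~\ref{subsec:KY}. They hold for every smooth upper LP algebra with
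Laurent coefficients and a polynomial corner, over an algebraically
closed field of characteristic zero.

\begin{theorem}\label{thm:reciprocity}
For all $p\in L$ and $a\in M$,
\[ \Newt(\Theta_p)=T_p,\qquad
   \nu^z_a(\Theta_p)=\nu_p(f_a)=\min_{b\in Q_a}\langle b,p\rangle . \]
\end{theorem}

In particular $T_p$ is a lattice polytope with minimum support function
$a\mapsto\nu_p(f_a)$. The polytope $P_a$ of~\cite{Fei} is defined by the
support function $p\mapsto\nu^z_a(\Theta_p)$, so the theorem also says
that $P_a$ exists and equals $Q_a$.

Lemma~\ref{lem:support} selects an exponent $v$, and
Lemma~\ref{lem:coordinates} attaches formal coordinates to it.
Proposition~\ref{prop:curve} uses them to show that $z^v$ occurs in
$\Theta_p$.

\subsection{A supporting lattice point}
Fix $p\in L$. A \emph{supporting pair} for $p$ consists of a point
$v\in T_p\cap L$ and a submonoid $\Sigma$ that generates $M$ as a group,
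such that $\nu_p(f_c)=\langle c,v\rangle$ for all $c\in\Sigma$.

\begin{lemma}\label{lem:support}
For every $a\in M$ there is a supporting pair $(v,\Sigma)$ with
$a\in\Sigma$.
\end{lemma}

\begin{proof}
Let $d(c)=\nu_p(f_c)\in\mathbb Z$. By Theorem~\ref{thm:smallest}, $d$ is
superadditive and $d(Nc)=Nd(c)$ for $N\ge0$. So $d$ is additive on
$\mathbb Na$.

Suppose $d$ is additive on a monoid $\Sigma$, and let $m\in M$. The
integers $d(m+c)-d(c)$, $c\in\Sigma$, are at most $-d(-m)$. Let $c_0$
give the largest, and put $m'=m+c_0$. Comparing $c_0$ with $c_0+c$ gives
$d(m'+c)\le d(m')+d(c)$ for $c\in\Sigma$. For $N\ge1$ it follows that
\[ Nd(m')+d(c)\le d(Nm'+c)\le d(Nm'+Nc)-(N-1)d(c)\le Nd(m')+d(c). \]
Hence $d$ is additive on $\Sigma+\mathbb Nm'$, and the group generated by
this monoid contains $m$.

Start from $\mathbb Na$ and take $m=e_1,\ldots,e_n$ in turn. The final
monoid $\Sigma$ generates $M$, so $d|_\Sigma$ extends to some $v\in L$.
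Any $m\in M$ has the form $c'-c$ with $c,c'\in\Sigma$, and
$d(m)\le d(c')-d(c)=\langle m,v\rangle$. Thus $v\in T_p$.
\end{proof}

\subsection{Formal coordinates}
For a ring $R$, let $R((x))$ be the ring of series $\sum_mc_mx^m$ with
$c_m\in R$ and support in finitely many translates of $M_+$. Such a
series has finitely many terms below any bound on a weight in
$\operatorname{int}\sigma$. In particular a nonzero series $h$ has a
least exponent $e(h)$. Let $\mathfrak m(R)$ consist of the series
supported in $M_+\setminus\{0\}$. Then $1+\mathfrak m(R)$ is a group
under multiplication.

Given a supporting pair $(v,\Sigma)$, write $e_j=c'_j-c_j$ with
$c_j,c'_j\in\Sigma$, and set
\[ s_j=f_{c'_j}/f_{c_j},\qquad s^m=\prod_js_j^{m_j}. \]
Then $\nu_p(s^m)=\langle m,v\rangle$, and
$s^m\in x^m(1+\mathfrak m(k))$ by~\eqref{eq:pointed}. Cancelling least
terms in succession gives each $h\in k((x))$ a unique expansion
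$h=\sum_mh_ms^m$. Its exponents lie in $\Supp(h)+M_+$. Conversely, each
point of $\Supp(h)$ lies in $m+M_+$ for one of its exponents $m$. Hence
\begin{equation}\label{eq:q-order}
\min_{h_m\ne0}\langle m,q\rangle=\nu_q(h)
\qquad(0\ne h\in A,\ q\in\sigma).
\end{equation}
The next lemma computes $\nu_p$ from the same expansion.

\begin{lemma}\label{lem:coordinates}
For every $0\ne h\in A$ one has
$\min_{h_m\ne0}\langle m,v\rangle=\nu_p(h)$.
\end{lemma}

\begin{proof}
The ring $A'=A[f_c^{-1}:c\in\Sigma]$ consists of rational functions,
embeds in $k((x))$, and contains every $s^m$. We have
\begin{equation}\label{eq:bound}
\nu_p(h)\le\langle e(h),v\rangle\qquad(0\ne h\in A').
\end{equation}
Indeed, for $h\in A$ Theorem~\ref{thm:smallest} gives
$\nu_p(h)\le\nu_p(f_{e(h)})\le\langle e(h),v\rangle$. Both sides
of~\eqref{eq:bound} are additive on products, and they agree on the
inverted elements.

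Let $0\ne h\in A'$. Suppose some exponent $m$ of its expansion has
$\langle m,v\rangle<\nu_p(h)$, and take the least such $m$. The
difference $h'=h-\sum_{m'<m}h_{m'}s^{m'}$ lies in $A'$, since the sum is
finite. It has $e(h')=m$ and
$\nu_p(h')\ge\nu_p(h)>\langle m,v\rangle$, contrary to~\eqref{eq:bound}.
So $\nu'(h)=\min_{h_m\ne0}\langle m,v\rangle$ exists, and
$\nu'\ge\nu_p$ on $A'$.

Suppose $\nu'(h)>\nu_p(h)$. The $n+1$ rational functions
$h,s_1,\ldots,s_n$ satisfy a nonzero polynomial relation in variables
$y_0,\ldots,y_n$. Give these variables the weights
$\nu_p(h),v_1,\ldots,v_n$. The part $\Phi$ of the relation of least
weight $\delta$ satisfies $\nu_p(\Phi(h,s))>\delta$. Dividing $\Phi$ by a
power of $y_0$ changes both sides equally, so we may assume that some
term of $\Phi$ is free of $y_0$. The terms free of $y_0$ contribute to
$\Phi(h,s)$ a nonzero polynomial in $s$ of $v$-weight $\delta$. Every
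other term contributes a series with $\nu'>\delta$. Hence
$\nu'(\Phi(h,s))=\delta<\nu_p(\Phi(h,s))$, a contradiction.
\end{proof}

\subsection{Constructing the rational curve}

\begin{proposition}\label{prop:curve}
If $(v,\Sigma)$ is a supporting pair for $p$, then $z^v$ occurs in
$\Theta_p$.
\end{proposition}

\begin{proof}
Choose $q\in\sigma\cap L$ with $q+T_p\subset\operatorname{int}\sigma$,
and let $t=q+v$. By~\eqref{eq:theta} it suffices to find functions $X_j$
as in Lemma~\ref{lem:counted}. Put $\Lambda=k[[\tau]]$ and keep
$\kappa=(w-\tau)/(1-\tau)\in\Lambda[w]$. Since $t$ is interior to
$\sigma$, summation of series embeds $\Lambda((x))$ in $K$, and the
elements of $\mathfrak m(\Lambda)$ have absolute value less than one. It
likewise maps $\Lambda[w]((x))$ to the ring $K\langle w\rangle$ of power
series convergent on $|w|\le1$.

\emph{The recursion.} Write $x_j=s_jV_j(s)$ with
$V_j\in1+\mathfrak m(k)$. For series
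$H_1,\ldots,H_n\in1+\mathfrak m(\Lambda[w])$, set
\[ S_j=x_j\,w^{v_j}\kappa^{q_j}H_j,\qquad W_j=H_jV_j(S),\qquad
   X_j=x_j\,w^{v_j}\kappa^{q_j}W_j . \]
The substitution $\rho(\sum h_ms^m)=\sum h_mS^m$ is a ring homomorphism
from $k((x))$ to $\Lambda[w^{\pm1},\kappa^{-1}]((x))$, and
$\rho(x_j)=X_j$. Since $q$ is nonnegative on $M_+$, we have
$W_j\in1+\mathfrak m(\Lambda[w^{\pm1}])$.

Let $m\in M_+\setminus\{0\}$. The coefficient of $x^m$ in $W_j$ is its
coefficient in $H_j$, plus an element of $\Lambda[w^{\pm1}]$ that depends
only on the coefficients of $H_1,\ldots,H_n$ at exponents less than $m$.
Now
\[ \Lambda[w^{\pm1}]=\Lambda[w]\oplus(1-w^{-1})\Lambda[w^{-1}]. \]
So we can choose the coefficients of the $H_j$, in increasing order of
$m$, so that all coefficients of $W_j-1$ lie in the second summand.

\emph{Rationality.} Apply Lemma~\ref{lem:coordinates} to $h=x_j$. Every
exponent $m$ of $V_j$ has $\langle m,v\rangle\ge p_j-v_j$, so $W_j$
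involves no power of $w$ below $w^{p_j-v_j}$. Hence $W_j-1$ is a
polynomial in $w^{-1}$ with coefficients in $\mathfrak m(\Lambda)$, and
it vanishes at $w=1$. Therefore
\[ X_j=x_jw^{t_j}\Bigl(\frac{1-\tau/w}{1-\tau}\Bigr)^{q_j}W_j \]
lies in $K(w)$ and has the form required by Lemma~\ref{lem:counted}.

\emph{Orders and poles.} Let $0\ne h\in A$. The function $h(X)$ has no
pole for $1\le|w|<\infty$, since the $X_j$ are finite and nonzero there.
At $\infty$ the monomial $X^m$ has order $-\langle m,t\rangle$, and its
leading coefficient is an element of $\Lambda((x))$ with least exponent
$m$. These coefficients are linearly independent over $k$, so $h(X)$ has
order $\nu_{-t}(h)$ at $\infty$.

On the unit disk we use the expansion of $h$ in $s$. It gives
\begin{equation}\label{eq:disk}
w^{-\nu_p(h)}\kappa^{-\nu_q(h)}\rho(h)=\sum_mh_m\,x^mH^m\,
w^{\langle m,v\rangle-\nu_p(h)}\,\kappa^{\langle m,q\rangle-\nu_q(h)} .
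\end{equation}
By Lemma~\ref{lem:coordinates} and~\eqref{eq:q-order}, the exponents of
$w$ and $\kappa$ on the right are nonnegative. The sum therefore lies in
$\Lambda[w]((x))$ and defines an element of $K\langle w\rangle$. Thus
$\rho$ induces a homomorphism from $A$ to the fraction field of
$K\langle w\rangle$. It sends $x_j$ to $X_j$, hence $h$ to $h(X)$. By
\eqref{eq:disk}, $h(X)$ has no pole in the disk other than $0$
and~$\tau$.

The same two results show that the exponent of $w$ is zero in some term
of~\eqref{eq:disk}, and likewise the exponent of $\kappa$. So some terms
survive at $w=0$, and some at $w=\tau$. In either case a surviving term
of index $m$ is an element of $\Lambda((x))$ with least exponent $m$, so
the sum is nonzero. The orders of $h(X)$ at $0$ and $\tau$ are therefore
exactly $\nu_p(h)$ and $\nu_q(h)$. Lemma~\ref{lem:counted} gives
$\chi(p,q;q+v)>0$.
\end{proof}

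\subsection{Reciprocity and valuative independence}

\begin{proof}[Proof of Theorem~\ref{thm:reciprocity}]
Proposition~\ref{prop:chart} gives $\Supp(\Theta_p)\subseteq T_p$, so
$\nu^z_a(\Theta_p)\ge\nu_p(f_a)$. By Lemma~\ref{lem:support} there is a
supporting pair $(v,\Sigma)$ with $\langle a,v\rangle=\nu_p(f_a)$. By
Proposition~\ref{prop:curve} the term $z^v$ occurs in $\Theta_p$, so
equality holds. The half-spaces defining $T_p$ are thus the supporting
half-spaces of $\Newt(\Theta_p)$ with integral normals. Their
intersection is $\Newt(\Theta_p)$.
\end{proof}

The formal coordinates also give \cite[Theorem~4.10]{Fei}, which is
proved there with broken paths.

\begin{corollary}\label{cor:independence}
For every $a\in M_{\mathbb R}$ and every nonzero finite family of scalars
$c_p$ in a field of characteristic zero,
\[ \nu^z_a\Bigl(\sum_pc_p\Theta_p\Bigr)=\min_{c_p\ne0}\nu^z_a(\Theta_p). \]
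In particular the homomorphism $B\to\mathbb Z[L]$ is injective.
\end{corollary}

\begin{proof}
First let $a$ be injective on $L$, and suppose that $\Theta_p$ and
$\Theta_{p'}$ have the same $a$-least exponent $v$. The weights whose
minimum on both Newton polytopes is attained at $v$ form a
full-dimensional cone. Let $\Sigma$ be its monoid of lattice points. By
Theorem~\ref{thm:reciprocity}, $(v,\Sigma)$ is a supporting pair for both
$p$ and $p'$. Lemma~\ref{lem:coordinates}, with the same coordinates $s$,
gives $\nu_p(x_j)=\nu_{p'}(x_j)$ for all $j$. So $p=p'$. Least terms of
distinct theta functions therefore cannot cancel. The formula extends to
all $a$ by continuity.
\end{proof}

\end{document}
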